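\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Se{{\mathbb S}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\R{{\mathcal R}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}

\begin{document}
\title[Entropy in dimension at most two]{On entropy for autoequivalences of categories of dimension at most two}
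\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The categorical Gromov--Yomdin equality states that the entropy of an autoequivalence is the logarithm of its spectral radius on the numerical Grothendieck group. It holds for curves and fails in general. We prove it for all smooth proper categories of global dimension at most one, and for all those which have a stability condition of global dimension at most two and no rigid object. Both bounds are optimal. For $2$-Calabi--Yau categories with a stability condition we give a complete answer: the equality holds for all autoequivalences if and only if the spherical objects, taken up to shift, are pairwise orthogonal. This settles the question for twisted K3 surfaces and for the Kuznetsov components of all smooth cubic and Gushel--Mukai fourfolds.
\end{abstract}
\maketitle

\section{Introduction}
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} defined the entropy $h(F)$ of an autoequivalence $F$ of a triangulated category $\T$. It is the exponential growth rate of the number $\delta(G,F^nG)$ of shifts of a split-generator $G$ needed to build $F^nG$. By analogy with the theorem of Gromov and Yomdin, Kikuta and Takahashi \cite{Kik,KT} conjectured for derived categories of smooth projective varieties that
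\begin{equation}\label{GY}
h(F)=\log\rho([F]),
\end{equation}
where $\rho([F])$ is the spectral radius on the numerical Grothendieck group $\N(\T)$.

Kikuta \cite{Kik} proved \eqref{GY} for curves. It was then proved for orbifold projective lines \cite{KST}, for abelian surfaces \cite{Yos}, and recently for all abelian varieties \cite{Yo2,Fan2}. On the other hand, it fails for Calabi--Yau hypersurfaces of even dimension at least four \cite{Fan1}, for K3 surfaces \cite{Ouc}, for surfaces with a $(-2)$-curve \cite{Mat} and for hyperk\"ahler manifolds \cite{Yo1}. The positive results use the geometry of each class of varieties. One would like to know which properties of the category itself are responsible for \eqref{GY}.

We answer this question in terms of the global dimension $\gldim\sigma$ of a Bridgeland stability condition $\sigma$, introduced by Ikeda--Qiu \cite{IQ,Qiu}. All stability conditions below are numerical and satisfy the support property. A non-zero object $E$ is {\it rigid} if $\Hom(E,E[1])=0$.

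\begin{thm}[Theorem~\ref{main} and Proposition~\ref{optimal}]\label{intro1}
Let $\T$ be the perfect derived category of a smooth proper dg algebra over $\CC$, with a split-generator $G$. Assume one of the following.
\begin{enumerate}
\item The infimum of $\gldim\sigma$ over all stability conditions on $\T$ is at most $1$.
\item There is a stability condition with $\gldim\sigma\le 2$, and $\T$ has no rigid object.
\end{enumerate}
Then there is $C>0$ such that every autoequivalence $F$ satisfies
\[
C^{-1}\|[F]\|\le\delta(G,FG)\le C\|[F]\|.
\]
In particular, $h(F)=\log\rho([F])$. This equality can fail if the bound $1$ in {\rm(i)}, or the bound $2$ in {\rm(ii)}, is replaced by any larger number.
\end{thm}

Case (i) contains the theorems for curves and orbifold projective lines. Case (ii) contains the theorem for abelian surfaces, and it applies to categories which are not derived categories of varieties (Remark~\ref{examples}). The proof uses no description of the group of autoequivalences.

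For Calabi--Yau categories of dimension two, we obtain a necessary and sufficient condition.

\begin{thm}[Theorem~\ref{CY} and Corollary~\ref{K3}]\label{intro2}
Let $\T$ be a smooth proper $2$-Calabi--Yau category with a stability condition. The following are equivalent.
\begin{enumerate}
\item Every autoequivalence satisfies \eqref{GY}.
\item Every autoequivalence acting trivially on $\N(\T)$ has zero entropy.
\item Any two spherical objects are orthogonal or isomorphic up to shift.
\end{enumerate}
For a twisted K3 surface, and for the Kuznetsov component of a smooth cubic or Gushel--Mukai fourfold, they hold if and only if the algebraic Mukai lattice has no $(-2)$-class.
\end{thm}

The existence of a stability condition is a hypothesis in both theorems. We do not classify the categories satisfying \eqref{GY} among those which have rigid objects, have global dimension greater than one, and are not $2$-Calabi--Yau.

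The proof of Theorem~\ref{intro1} has two parts. The first constructs a generator whose summands remain semistable, or nearly so, under all autoequivalences. On abelian varieties, semihomogeneous sheaves play this role (cf.\ \cite{Yos,Yo2}). We obtain such objects abstractly, from a form of Mukai's lemma \cite{Muk}. The use of that lemma to prove stability of objects with few self-extensions comes from \cite{Bri2,HMS,PY}. The second part bounds the complexity of an object by its mass. Such bounds were considered by Ikeda \cite{Ike}, and are called mass-Hom bounds by Halpern-Leistner--Robotis \cite{HLR}. We prove the one we need by a dimension count in the manner of Hopf's lemma on bilinear maps.

The paper is organized as follows. Section~2 collects definitions and two lemmas on Harder--Narasimhan filtrations. In Section~3 we prove Theorem~\ref{intro1}, granting the bound by the mass (Proposition~\ref{mass}). Section~4 treats Calabi--Yau categories. Proposition~\ref{mass} is proved in Section~5.

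\section{Preliminaries}
\subsection{Notations and terminologies}
We always denote by $\T$ the perfect derived category of a smooth proper dg algebra over $\CC$, and assume $\T\ne0$. It has a split-generator and a Serre functor $\Se$. Autoequivalences are exact and $\CC$-linear. We write $\Hom^p(E,E'):=\Hom(E,E'[p])$, denote its dimension by $\hom^p(E,E')$, and set
\[
\hom^*(E,E'):=\sum_p\hom^p(E,E'),\qquad \chi(E,E'):=\sum_p(-1)^p\hom^p(E,E').
\]
The function $\hom^*$ is subadditive on exact triangles in each variable.

The quotient $\N(\T)$ of $K_0(\T)$ by the radical of $\chi$ is free of finite rank (see Section~2.1 in \cite{KOT}). We fix a norm on $\N(\T)\otimes\RR$, and write $\|[F]\|$ for the operator norm of the automorphism induced by $F$.

\subsection{Complexity and entropy}
\begin{defn}[\cite{DHKK}]
Let $G$ be a split-generator. The {\it complexity} $\delta(G,E)$ is the least $k$ such that $E$ is a direct summand of an iterated extension of $k$ shifts of $G$. The {\it entropy} of an autoequivalence $F$ is
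\[
h(F):=\lim_{n\to\infty}\frac1n\log\delta(G,F^nG).
\]
\end{defn}

This is the value at zero of the entropy function of \cite{DHKK}. By the proof of Theorem~2.7 there, there is $C>0$ such that
\begin{equation}\label{delta-hom}
C^{-1}\hom^*(G,E)\le\delta(G,E)\le C\hom^*(G,E),\qquad E\in\T.
\end{equation}
Subadditivity gives
\begin{equation}\label{change}
\hom^*(E,FE')\le\delta(G,E)\,\delta(G,E')\hom^*(G,FG).
\end{equation}
Hence a change of $G$ alters $\delta(G,FG)$ by a factor which is bounded independently of $F$. The following lower bound is well known (cf.\ \cite{KST}).

\begin{lem}\label{lower}
There is $C>0$ such that $\|[F]\|\le C\delta(G,FG)$ for all autoequivalences $F$. In particular, $\log\rho([F])\le h(F)$.
\end{lem}
\begin{pf}
Choose objects $E_i$ whose classes form a basis of $\N(\T)$. Since $\chi$ is non-degenerate, $\|[F]\|$ is at most a constant multiple of $\max_{i,j}|\chi(E_i,FE_j)|$. Now apply \eqref{change} and \eqref{delta-hom}.
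\qed
\end{pf}

\subsection{Stability conditions and global dimension}
A {\it stability condition} is a Bridgeland stability condition $\sigma=(Z,\P)$ \cite{Bri1} such that $Z$ factors through $\N(\T)$ and $\|[E]\|\le C|Z(E)|$ for some constant $C$ and all semistable $E$. Thus semistable objects with bounded $|Z|$ have only finitely many classes. Each category $\P(\phi)$ has finite length.

We abbreviate Harder--Narasimhan to HN. The largest and smallest phases of the HN factors of $E$ are $\phi^+(E)$ and $\phi^-(E)$. The {\it stable factors} of $E$ are the Jordan--H\"older factors of its HN factors, counted with multiplicity. The {\it mass} $m(E)$ is the sum of $|Z|$ over the stable factors.

\begin{defn}[\cite{IQ,Qiu}]
The {\it global dimension} of $\sigma$ is
\[
\gldim\sigma:=\sup\{\phi'-\phi \mid \Hom(\P(\phi),\P(\phi'))\neq0\}.
\]
\end{defn}

\begin{lem}\label{survive}
Suppose that $\gldim\sigma\le1+\varepsilon$ with $0\le\varepsilon\le1$. Let $E_i$ be the HN factors of $E$, with phases $\phi_i$. For every $p\in\ZZ$,
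\[
\sum_{\varepsilon\le\phi_j-\phi_i+p\le1}\hom^p(E_i,E_j)\le\hom^p(E,E).
\]
In particular, we have Mukai's inequality
\begin{equation}\label{mukai}
\sum_i\hom^1(E_i,E_i)\le\hom^1(E,E).
\end{equation}
\end{lem}
\begin{pf}
Represent $E$ by a one-sided twisted complex on the $E_i$. Its endomorphism complex has a finite filtration, indexed by $s\in\RR$, whose graded pieces have cohomology $\bigoplus_{\phi_j-\phi_i=s}\Hom^p(E_i,E_j)$. This term vanishes unless $0\le s+p\le1+\varepsilon$.

A differential of the spectral sequence goes from $(s,p)$ to $(s',p+1)$ with $s'>s$. If it is non-zero, then $s+p<\varepsilon$ and $s'+p+1>1$. So the terms with $\varepsilon\le s+p\le1$ survive.
\qed
\end{pf}

\begin{lem}\label{cone}
Let $P,Q$ be stable with $0<\phi(Q)-\phi(P)<1$, and let $K$ be the cone of a non-zero morphism $P\to Q$. The stable factors $K_j$ of $K$ have phases in the open interval $(\phi(Q),\phi(P)+1)$. Consequently,
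\[
Z(K_j)=a_jZ(Q)-b_jZ(P),\qquad a_j,b_j>0,\qquad \sum_ja_j=\sum_jb_j=1.
\]
\end{lem}
\begin{pf}
The triangle $Q\to K\to P[1]$ puts the phases in the closed interval. Suppose that $\phi^+(K)=\phi(P)+1$. Then there is a non-zero morphism $R\to K$ with $R$ stable of this phase. Since $\Hom(R,Q)=0$, the composite $R\to P[1]$ is non-zero, hence invertible. Thus $K\to P[1]$ splits and $P\to Q$ is zero, a contradiction. The other endpoint is excluded dually. The last statement follows from $\sum_jZ(K_j)=Z(Q)-Z(P)$.
\qed
\end{pf}

\section{Entropy in dimension at most two}
This section is devoted to the following theorem.

\begin{thm}\label{main}
Assume that $\T$ satisfies one of the following conditions.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a stability condition with $\gldim\sigma\le1+\varepsilon$.
\item There is a stability condition with $\gldim\sigma\le2$, and $\T$ has no rigid object.
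\end{enumerate}
For each split-generator $G$ there is $C>0$ such that
\[
C^{-1}\|[F]\|\le\delta(G,FG)\le C\|[F]\|
\]
for all autoequivalences $F$. In particular, $h(F)=\log\rho([F])$.
\end{thm}

Both cases use the next proposition. Its proof is independent of the rest of this section and is postponed to the Appendix.

\begin{prop}\label{mass}
Suppose that $\gldim\sigma\le2$, and let $G$ be a split-generator. There is $C>0$ such that $\hom^*(G,E)\le C\,m(E)$ for all $E\in\T$.
\end{prop}

By this proposition and Lemma~\ref{lower}, it suffices to find $\sigma$ with $\gldim\sigma\le2$ and a split-generator $\bigoplus_iG_i$ such that
\begin{equation}\label{goal}
m(FG_i)\le\sqrt2\,|Z(FG_i)|\qquad\text{for all $i$ and all autoequivalences $F$.}
\end{equation}
Indeed, the right-hand side is at most a constant multiple of $\|[F]\|$.

\subsection{Dimension one}
\begin{lem}\label{width}
Let $r$ be the rank of $\N(\T)$, let $D$ be a positive integer, and put $l:=D+r$. Suppose that $\gldim\sigma\le1+\varepsilon$, where $\varepsilon>0$ and $(3l+1)\varepsilon\le1/2$. Every indecomposable object $E$ with $\hom^*(E,E)\le D$ satisfies
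\[
\phi^+(E)-\phi^-(E)<3l\varepsilon.
\]
\end{lem}
\begin{pf}
Consecutive HN phases of $E$ differ by at most $\varepsilon$. Otherwise the connecting morphism of the corresponding truncation triangle would vanish, and $E$ would decompose.

Suppose that the inequality fails. For $a=0,\dots,l$ we can then choose an HN factor $E_a$ with
\[
3a\varepsilon\le\phi(E_a)-\phi^-(E)\le(3a+1)\varepsilon.
\]
For $a\ne b$, the number $d=|\phi(E_a)-\phi(E_b)|$ lies in $[2\varepsilon,1/2]$. If $\Hom^p(E_a,E_b)\ne0$, then $\phi(E_b)-\phi(E_a)+p$ lies in $[0,1+\varepsilon]$, so it equals $d$ or $1-d$. Lemma~\ref{survive} therefore gives
\[
\sum_a\Big(\hom^1(E_a,E_a)+\sum_{b\ne a}\hom^*(E_a,E_b)\Big)\le D.
\]
The term in parentheses vanishes for at least $r+1$ indices $a$. For these, $\chi(E_a,E_b)=0$ when $b\ne a$, and $\chi(E_a,E_a)=\hom^0(E_a,E_a)>0$. We obtain $r+1$ linearly independent classes, a contradiction.
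\qed
\end{pf}

Assume (i). Write a split-generator as a sum of indecomposable objects $G_i$, put $D:=\max_i\hom^*(G_i,G_i)$, and choose $\sigma$ as in Lemma~\ref{width}. The lemma applies to every $FG_i$. Its phases lie in an interval of length $1/2$, which gives \eqref{goal}.

\subsection{Dimension two}
Fix $\sigma$ with $\gldim\sigma\le2$. The following notion will be used again in Section~4.

\begin{defn}
An object $E$ is {\it elementary} if, for every autoequivalence $F$, at most one HN factor of $FE$ is not rigid.
\end{defn}

\begin{prop}\label{elementary}
There is a split-generator which is a direct sum of elementary objects.
\end{prop}
\begin{pf}
We show by induction on $\hom^1(E,E)$ that every object $E$ is an iterated extension of elementary objects. Suppose that $E$ is not elementary. Then some $FE$ has at least two non-rigid HN factors. By \eqref{mukai}, every HN factor $E_i$ of $FE$ satisfies $\hom^1(E_i,E_i)<\hom^1(E,E)$. The induction hypothesis applies to the objects $F^{-1}E_i$, and $E$ is an iterated extension of them.

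Now apply this to any split-generator, and take the sum of the elementary objects obtained.
\qed
\end{pf}

Under (ii), a non-zero elementary object $E$ has $FE$ semistable for every $F$. Hence $m(FE)=|Z(FE)|$, and Proposition~\ref{elementary} gives \eqref{goal}. This proves Theorem~\ref{main}.

Since the estimate is uniform in $F$, it also determines the polynomial entropy of Fan--Fu--Ouchi \cite{FFO}.

\begin{cor}
In the situation of Theorem~\ref{main}, let $k+1$ be the largest size of a Jordan block of $[F]$ whose eigenvalue has absolute value $\rho([F])$. Then $\delta(G,F^nG)$ lies between two positive constant multiples of $n^k\rho([F])^n$ for $n\ge1$.
\end{cor}
\begin{pf}
This holds for $\|[F]^n\|$ by the Jordan normal form.
\qed
\end{pf}

\begin{rem}\label{examples}
Condition (i) holds for smooth projective curves \cite{KOT}, acyclic quivers \cite{Qiu} and orbifold projective lines \cite{Ota}. Condition (ii) holds for abelian surfaces \cite{Bri2}.

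Suppose that $\gldim\sigma\le2$. By \eqref{mukai}, each HN factor $E$ of a rigid object is rigid, and so has $\chi(E,E)>0$. Thus (ii) holds whenever $\chi(v,v)\le0$ on $\N(\T)$. This applies to the Kuznetsov components of cubic threefolds, quartic double solids and Gushel--Mukai threefolds, with the Serre-invariant stability conditions of \cite{PY,PR}.
\end{rem}

\subsection{Optimality}
\begin{prop}\label{optimal}
For arbitrarily small $\varepsilon>0$, there are smooth proper categories $\T$ and $\T'$ such that:
\begin{enumerate}
\item $\T$ has a stability condition with $\gldim\sigma\le1+\varepsilon$;
\item $\T'$ has a stability condition with $\gldim\sigma\le2+\varepsilon$, and has no rigid object;
\item on both categories, $h(\Se)>\log\rho([\Se])$.
\end{enumerate}
\end{prop}
\begin{pf}
Take integers $l\ge2$ and $a>(l+1)^3$, and put $\varepsilon:=1/(l-1)$. Consider the quiver with vertices $0,\dots,l$, with $a$ arrows from $i$ to $i+1$ for each $i<l$, and with $a^l$ further arrows from $0$ to $l$. Let $\Lambda_0$ be its path algebra. Let $\Lambda$ be the dg algebra with zero differential obtained by placing the further arrows in degree $1$. It is smooth and proper, and we let $\T$ be its perfect derived category.

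The simple modules $L_i$ form a full exceptional collection. Choosing the side of the modules suitably, the only non-zero morphism spaces between distinct ones are
\[
\Hom^1(L_i,L_{i+1})=\CC^a,\qquad \Hom^0(L_0,L_l)=\CC^{a^l}.
\]
Let $X$ be an elliptic curve, and let $\T'$ be the perfect derived category of $\Lambda\otimes\O_X$. It has a semiorthogonal decomposition with components $L_i\boxtimes\D^b(X)$.

{\it Stability conditions.} We use an elementary case of gluing (cf.\ \cite{CP}). Give $L_i$ mass $1$ and phase $i\varepsilon$. On $L_i\boxtimes\D^b(X)$, take slope stability with all phases increased by $i\varepsilon$. A non-zero morphism between semistable objects of different components raises the phase by $1+\varepsilon$ in $\T$, and by a number in $[1+\varepsilon,2+\varepsilon]$ in $\T'$.

Filter an object by its components, and then by their HN factors. If $E,E'$ are factors from different components with $\phi(E')\le\phi(E)$, then $\Hom^1(E,E')=0$. So the factors can be sorted by decreasing phase. Hence the direct sums of the slicings and central charges define stability conditions on $\T$ and $\T'$. They have the support property and the stated global dimensions.

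{\it Rigid objects.} A rigid object has no non-trivial deformations. So a rigid object of $\T'$ is invariant under the connected group $X\times{\rm Pic}^0(X)$, and so are the cohomology sheaves of its components. A non-zero translation-invariant sheaf has positive rank. Its determinant then changes under a general twist in ${\rm Pic}^0(X)$. Thus $\T'$ has no rigid object.

{\it Entropy.} By the K\"unneth formula, $h(\Se)$ and $\rho([\Se])$ are the same for $\T$ and $\T'$. By \eqref{delta-hom}, $h(\Se)$ is the growth rate of the total cohomology of the derived tensor powers of the dual bimodule $\Lambda^*$. Grade $\Lambda_0$ by the number of further arrows in a path. The tensor powers for $\Lambda$ are obtained from those for $\Lambda_0$ by adding this weight to the cohomological degree. Hence $h(\Se)=h(\Se_0)$, where $\Se_0$ is the Serre functor for $\Lambda_0$.

Let $M$ and $M_0$ be the matrices of the two Euler forms in the bases of simple modules. Both have diagonal entries $1$ and superdiagonal entries $-a$. The only other non-zero entry is at $(0,l)$, and equals $a^l$ for $M$ and $-a^l$ for $M_0$. Both inverses have entries $a^{j-i}$ for $i\le j$, except at $(0,l)$, where the entry is $0$ for $M^{-1}$ and $2a^l$ for $M_0^{-1}$. As $[\Se]=M^{-1}M^{\rm t}$ and $[\Se_0]=M_0^{-1}M_0^{\rm t}$, we find
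\[
\rho([\Se])\le(l+1)^2a^{2l-1},\qquad {\rm tr}[\Se_0]=l+1-la^2-2a^{2l}.
\]
By Lemma~\ref{lower}, $e^{h(\Se)}\ge\rho([\Se_0])\ge2a^{2l}/(l+1)>\rho([\Se])$.
\qed
\end{pf}

\section{Calabi--Yau categories of dimension two}
In this section $\T$ is {\it $2$-Calabi--Yau}, that is, $\Se\cong[2]$ as bimodules. Then $\hom^*$ and $\chi$ are symmetric, $\Hom^1(E,E)$ carries a symplectic form, and every stability condition has $\gldim\sigma\le2$.

An object $S$ is {\it spherical} if its graded endomorphism algebra is $\CC\oplus\CC\xi$ with $\deg\xi=2$. The twist $T_S$ of Seidel--Thomas \cite{ST} is an autoequivalence with $T_SS\cong S[-1]$. It acts on $\N(\T)$ as a reflection, so $[T_S^2]={\rm id}$. Objects $E,E'$ are {\it orthogonal} if $\hom^*(E,E')=0$.

\begin{thm}\label{CY}
Suppose that $\T$ has a stability condition. The following are equivalent.
\begin{enumerate}
\item We have $h(F)=\log\rho([F])$ for every autoequivalence $F$.
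\item We have $h(F)=0$ whenever $[F]={\rm id}$.
\item Any two spherical objects are orthogonal or isomorphic up to shift.
\end{enumerate}
\end{thm}

Clearly (i) implies (ii). We prove the other two implications in turn.

\subsection{Non-orthogonal spherical objects}
The next inequality is a variant of one due to Keating \cite{Kea}. Entropies of products of two twists were studied by Barbacovi--Kim \cite{BK}.

\begin{lem}\label{twist}
Let $S,E,E'$ be spherical, and suppose that neither $E$ nor $E'$ is a shift of $S$. The cone $W$ of the natural morphism $E\to T_S^2E$ satisfies
\[
\hom^*(E',W)=2\hom^*(E',S)\hom^*(S,E).
\]
In particular, this number is at most $\hom^*(E',T_S^2E)+\hom^*(E',E)$.
\end{lem}
\begin{pf}
Let $V$ and $V'$ be the graded spaces of morphisms from $S$ to $E$ and to $T_SE$. They have the same dimension. If $f\xi\ne0$ for some homogeneous $f\in V$, Serre duality gives $g$ such that $gf$ is a non-zero scalar. Then $E$ is a shift of $S$. So $\xi$ acts by zero on $V$, and likewise on morphisms from $E'$ to shifts of $S$.

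By the octahedral axiom, $W$ is the cone of the composite
\[
u:V'\otimes S\longrightarrow T_SE\longrightarrow V\otimes S[1].
\]
The kernel of the evaluation $V\otimes(\CC\oplus\CC\xi)\to V$ is $V\otimes\xi$. Since $u$ composes to zero with the evaluation, all its components are multiples of $\xi$. Hence $u$ induces zero on each $\Hom^p(E',-)$, which gives the formula.
\qed
\end{pf}

Suppose that (iii) fails for $S_1,S_2$, and put $k:=\hom^*(S_1,S_2)\ge1$.

We may assume $k\ge2$. Indeed, if $k=1$, consider $S':=T_{S_2}^2S_1$. It satisfies $\chi(S_1,S')=2$. If $S'$ were a shift of $S_1$, comparing morphisms from $S_2$ would give $S'\cong S_1[-2]$. The morphism $S_1\to S'$ would vanish, and its cone $W$ would have $\hom^*(S_1,W)=4$. But Lemma~\ref{twist} gives $2$. So we can replace $S_2$ by $S'$.

For a spherical object $E$, put $x_i(E):=\hom^*(S_i,E)$. Let $\{i,j\}=\{1,2\}$. If $E$ is not a shift of $S_i$ and $x_i(E)\ge x_j(E)$, Lemma~\ref{twist} gives
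\[
x_i(T_{S_i}^2E)=x_i(E),\qquad x_j(T_{S_i}^2E)\ge2k\,x_i(E)-x_j(E)\ge3x_i(E).
\]
Start from $E=S_2$ and $i=1$, and alternate the twists. After each step the new value of $x_j$ exceeds $2$, so the new object is not a shift of $S_j$ and the next step is allowed. For $F:=T_{S_2}^2T_{S_1}^2$ we obtain $x_1(F^nS_2)\ge9^n$. Thus $[F]={\rm id}$ and $h(F)\ge\log9$, by \eqref{change}. This shows that (ii) implies (iii).

\subsection{Orthogonal spherical objects}
Assume (iii), and fix a stability condition. Orthogonal spherical objects have linearly independent classes. So, up to shift, there are only finitely many spherical objects $S_1,\dots,S_q$.

\begin{lem}[cf.\ \cite{HMS}]\label{rigid}
A rigid semistable object is a direct sum of stable spherical objects.
\end{lem}
\begin{pf}
Let $E\in\P(\phi)$ be rigid and $S$ a simple subobject in $\P(\phi)$. Let $A$ be the largest subobject with all Jordan--H\"older factors isomorphic to $S$, and put $B:=E/A$. Then $\Hom^0(A,B)=0$, and $\Hom^2(B,A)=0$ by duality. The spectral sequence of this two-step filtration gives
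\[
\hom^1(A,A)+\hom^1(B,B)\le\hom^1(E,E)=0.
\]
So $\chi(A,A)>0$, and hence $\chi(S,S)>0$. Since $\hom^1(S,S)$ is even, $S$ is spherical. By induction on the length, all stable factors of $E$ are spherical. By (iii), there are no extensions between them.
\qed
\end{pf}

\begin{lem}\label{multiplicity}
Suppose that $E$ has at most one non-rigid HN factor. A stable spherical object $S$ occurs in a rigid HN factor of $E$ with multiplicity at most $\hom^*(S,E)$.
\end{lem}
\begin{pf}
Let $\phi_0$ be the phase of the non-rigid factor, or any number less than $\phi^-(E)$ if there is none. For $S$ of phase $\phi\ne\phi_0$, let $a(S)$ be its multiplicity in the HN factor $E_\phi$ of phase $\phi$.

Suppose that $\phi>\phi_0$. The HN truncations give an exact sequence
\[
\Hom^0(S,E)=\Hom^0(S,E_{\ge\phi})\longrightarrow\Hom^0(S,E_\phi)\longrightarrow\Hom^1(S,E_{>\phi}).
\]
The only stable spherical object $S'$ of phase greater than $\phi$ with $\Hom^1(S,S')\neq0$ is $S[1]$. By Lemma~\ref{rigid},
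\[
a(S)\le\hom^0(S,E)+a(S[1]).
\]
Iterating gives $a(S)\le\hom^*(S,E)$. For $\phi<\phi_0$, we use in the same way the dual inequality $a(S)\le\hom^0(E,S)+a(S[-1])$.
\qed
\end{pf}

Let $G=\bigoplus_iG_i$ be as in Proposition~\ref{elementary}, and let $F$ be an autoequivalence. For some $b$, the object $FG$ is a summand of an iterated extension of objects $G[j]$ with $|j|\le b$. The same then holds for $F^nG$ with $|j|\le bn$. Hence $\phi^+(F^nG)-\phi^-(F^nG)=O(n)$, and only $O(n)$ shifts of $S_1,\dots,S_q$ occur among the stable factors of $F^nG_i$.

Since $F$ permutes the $S_j$ up to shift, the numbers $\hom^*(S_j,F^nG_i)$ are bounded. By Lemmas~\ref{rigid} and \ref{multiplicity}, the rigid HN factors of $F^nG_i$ have total mass $O(n)$. There is at most one other factor, so
\[
m(F^nG_i)\le|Z(F^nG_i)|+O(n)=O(\|[F]^n\|+n).
\]
As $\rho([F])\ge1$, Proposition~\ref{mass} and Lemma~\ref{lower} give $h(F)=\log\rho([F])$. This proves Theorem~\ref{CY}.

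\subsection{K3 categories}
\begin{cor}\label{K3}
Let $\T$ be the derived category of a twisted projective K3 surface, or the Kuznetsov component of a smooth cubic fourfold or of a smooth Gushel--Mukai fourfold. Then \eqref{GY} holds for all autoequivalences if and only if there is no $v\in\N(\T)$ with $\chi(v,v)=2$.
\end{cor}
\begin{pf}
We use the following known facts. The category $\T$ is $2$-Calabi--Yau and has a stability condition. The form $-\chi$ has signature $(2,r-2)$, where $r$ is the rank of $\N(\T)$. Every $v$ with $\chi(v,v)=2$ is the class of a spherical object. See \cite{Bri2,HMS,BM} for twisted K3 surfaces, \cite{BLMS,BLMNPS} for cubic fourfolds, and \cite{PPZ} for Gushel--Mukai fourfolds.

If there is no such $v$, there is no spherical object, and Theorem~\ref{CY} applies. Suppose that there is one, so that $r\ge3$. If condition (iii) of Theorem~\ref{CY} held, there would be only finitely many such classes. A subgroup of finite index in ${\rm SO}(\N(\T),\chi)$ would then fix $v$. This contradicts Borel's density theorem, since the form is indefinite of rank at least three.
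\qed
\end{pf}

\section{Appendix}
Throughout this section we assume $\gldim\sigma\le2$. Rigid objects are allowed.

\subsection{Morphisms with stable cones}
If $R$ is the first HN factor of $\Se E$, then $\Hom(E,R)\cong\Hom(R,\Se E)^*\ne0$. As observed in \cite{KOT}, this implies
\begin{equation}\label{serre}
\phi^+(\Se E)\le\phi^+(E)+2.
\end{equation}

\begin{lem}\label{ext2}
Every stable object $K$ satisfies $\hom^2(K,K)\le e^{h(\Se)}$.
\end{lem}
\begin{pf}
Put $U:=\Se[-2]$, $\phi:=\phi(K)$ and $d:=\hom^2(K,K)=\hom^0(K,UK)$. By \eqref{serre}, $U$ maps $\P(\le\phi)$ into itself. Since $K$ is simple in $\P(\phi)$, the evaluation $K^{\oplus d}\to UK$ embeds $K^{\oplus d}$ in the HN factor of phase $\phi$. Its cone therefore lies in $\P(\le\phi)$.

The same holds for the cone of $(U^nK)^{\oplus d}\to U^{n+1}K$. So this morphism is injective on $\Hom(K,-)$, and $\hom^0(K,U^nK)\ge d^n$. Now apply \eqref{change} and \eqref{delta-hom}.
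\qed
\end{pf}

The degree computation in the next proof is in the spirit of the positivity lemma of Bayer--Macr\`i \cite{BM}.

\begin{lem}\label{hopf}
Let $P,Q$ be stable with $0<\phi(Q)-\phi(P)<1$, and put $v:=[Q]-[P]$. If every non-zero morphism $P\to Q$ has a stable cone, then
\[
\hom^0(P,Q)\le2+e^{h(\Se)}+|\chi(v,v)|.
\]
\end{lem}
\begin{pf}
We may assume $\Hom(P,Q)\ne0$. For $f\ne0$, complete $f$ to a triangle $L_f\to P\to Q$. By Lemma~\ref{cone}, the stable objects $L_f$ all have the same phase, which lies in $(\phi(Q)-1,\phi(P))$. Fix one of them and call it $L$. Note that $\Hom^{-1}(L,Q)=0$. Consider the non-empty projective scheme
\[
Y:=\{([g],[f])\in\PP(\Hom(L,P))\times\PP(\Hom(P,Q))\mid fg=0\}.
\]

We claim that $Y$ is finite. Otherwise there is a non-constant map from a smooth connected projective curve $\Gamma$ to $Y$. Let $\L,\M$ be the pull-backs of $\O(1)$ from the two factors. In the category of perfect families of objects of $\T$ over $\Gamma$, we have tautological morphisms
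\[
L\boxtimes\L^{-1}\longrightarrow P\boxtimes\O_\Gamma\longrightarrow Q\boxtimes\M.
\]
Since $\Hom^{-1}(L,Q)=0$, the composite belongs to $\Hom(L,Q)\otimes H^0(\Gamma,\L\otimes\M)$. It vanishes at every point, so it is zero. The first morphism therefore lifts to the homotopy fiber of the second. At each point of $\Gamma$, the lift is a non-zero morphism $L\to L_f$ between stable objects of equal phase. Hence it is an isomorphism, and the displayed morphisms are part of an exact triangle.

Apply $\RR\!\Hom(R,-)$, for any $R\in\T$, and take degrees of the resulting perfect complexes on $\Gamma$. We obtain $\chi(R,L)\deg\L=\chi(R,Q)\deg\M$. Thus
\[
(\deg\L)[L]=(\deg\M)[Q]\quad\text{in }\N(\T).
\]
But $Z(L)$ and $Z(Q)$ are linearly independent over $\RR$. So both degrees vanish, which contradicts the ampleness of $\O(1,1)$. This proves the claim.

Since $Y$ is non-empty, finite and defined by $\hom^0(L,Q)$ equations,
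\[
\hom^0(L,P)+\hom^0(P,Q)-2\le\hom^0(L,Q).
\]
On the other hand, we have the exact sequence
\[
0\to\Hom(L,L)\to\Hom(L,P)\to\Hom(L,Q)\to\Hom^1(L,L).
\]
Together they give $\hom^0(P,Q)\le1+\hom^1(L,L)$. Finally, $\hom^1(L,L)=1+\hom^2(L,L)-\chi(v,v)$, and Lemma~\ref{ext2} applies.
\qed
\end{pf}

\subsection{Objects of bounded mass}
Let $A$ be stable, and let $B_1,\dots,B_s$ be the stable factors of $\Se A[-1]$. By \eqref{serre}, $\phi(B_j)\le\phi(A)+1$.

Let $E$ be stable with $\phi(A)\le\phi(E)<\phi(A)+1$. Then $\Hom^p(A,E)=0$ for $p\ne0,1,2$. By Serre duality,
\[
\hom^1(A,E)\le\sum_j\hom^0(E,B_j),\qquad \hom^2(A,E)\le\sum_j\hom^0(E[1],B_j)\le s.
\]
It follows that
\begin{equation}\label{excess}
\hom^*(A,E)\le|\chi(A,E)|+2s+2\min\Big\{\hom^0(A,E),\ \sum_j\hom^0(E,B_j)\Big\}.
\end{equation}

\begin{lem}\label{bounded}
For every $A\in\T$ and $M>0$, the function $\hom^*(A,-)$ is bounded on stable objects of mass at most $M$.
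\end{lem}
\begin{pf}
By subadditivity we may assume that $A$ is stable. After rotating and rescaling $\sigma$, we have $\phi(A)=0$ and $Z(A)=1$. Up to shift, $E$ has phase in $[0,1)$. If the phase is $0$, then $\hom^0(A,E)\le1$ and \eqref{excess} applies.

Choose $X\ge M$ such that $X\ge|Z(B_j)|$ for all $j$. Take $X$ so large that a complex number $x+\sqrt{-1}y$ with $x<-X$ and $0<y\le M$ has phase greater than every $\phi(B_j)$ which is less than $1$. Let $\Omega$ be the collection of stable objects of phase in $(0,1)$ whose central charge $x+\sqrt{-1}y$ satisfies
\[
|x|\le X+1,\qquad 0<y\le M.
\]
Only finitely many classes occur in $\Omega$. We show that $\hom^*(A,-)$ is bounded on $\Omega$, by induction on the finitely many values of $y$. Let $E\in\Omega$.

Suppose first that $x\ge-X$. If every non-zero morphism $A\to E$ has a stable cone, Lemma~\ref{hopf} and \eqref{excess} give a bound. Otherwise, choose a cone which is not stable. By Lemma~\ref{cone}, its stable factors $K_i$ have phases in $(0,1)$ and central charges $a_iZ(E)-b_i$ with $0<a_i,b_i<1$. So they belong to $\Omega$ and have smaller imaginary parts. Their number is bounded, since these imaginary parts sum to $y$. We conclude by
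\[
\hom^*(A,E)\le\hom^*(A,A)+\sum_i\hom^*(A,K_i).
\]

Suppose next that $x<-X$. Then $\Hom(E,B_j)=0$ unless $\phi(B_j)=1$. If every non-zero morphism $E\to B_j$, for every $j$, has a stable cone, we again use Lemma~\ref{hopf} and \eqref{excess}. Otherwise, let $K$ be such a cone which is not stable. The stable factors of $K[-1]$ have phases in $(0,1)$ and central charges $a_iZ(E)+b_i|Z(B_j)|$ with $0<a_i,b_i<1$. They belong to $\Omega$ and have smaller imaginary parts, so we conclude as before.
\qed
\end{pf}

\subsection{The proof of Proposition~\ref{mass}}
Replacing $G$ by the sum of its stable factors, we may assume $G=\bigoplus_iA_i$ with $A_i$ stable. Put $c(E):=\hom^*(G,E)$.

\begin{lem}\label{acute}
There are constants $C_0,\eta>0$ and a collection $\R$ of stable objects, finite up to shift, with the following property. If $E$ is stable and $c(E)>C_0m(E)$, then for some $R\in\R$ there is a non-zero morphism $R\to E$ or $E\to R$, and
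\[
0<|\phi(E)-\phi(R)|\le\tfrac12-\eta.
\]
\end{lem}
\begin{pf}
Let $A$ be stable. The support property bounds $|\chi(A,E)|$ by a multiple of $m(E)$, and masses are bounded away from zero. By \eqref{excess}, there is $C_A$ with the following property. If $E$ is stable and $\hom^*(A,E)>C_Am(E)$, then, after shifting $E$, we have $\hom^0(A,E)\ge2$ and $\hom^0(E,B)\ge2$ for some stable factor $B$ of $\Se A[-1]$. In particular,
\[
\phi(A)<\phi(E)<\phi(B)\le\phi(A)+1.
\]
We say that $A$ {\it detects} $E$ if $\hom^*(A,E)>C_Am(E)$.

For each $A_i$ which detects some object, fix such an object $E_i$, shifted as above, and a non-zero morphism $A_i\to E_i$. Let $\G_i$ be the list consisting of $E_i$ and the stable factors of the cone. By Lemma~\ref{cone}, their phases lie in $(\phi(A_i),\phi(A_i)+1)$. Moreover,
\[
\hom^*(A_i,-)\le\sum_{A'\in\G_i}\hom^*(A',-).
\]
Choose $0<\eta<1/2$ such that $\phi(A')-\phi(A_i)$ has distance at least $2\eta$ from $\ZZ$ for all such $i$ and all $A'\in\G_i$.

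If $C_0$ is large and $c(E)>C_0m(E)$, then $E$ is detected both by some $A_i$ and by some $A'\in\G_i$. For one of these two objects, say $A$, the fractional part $\theta$ of $\phi(E)-\phi(A)$ satisfies $|\theta-1/2|\ge\eta$. If $\theta<1/2$, take for $R$ a shift of $A$. If $\theta>1/2$, take a shift of the corresponding factor $B$ of $\Se A[-1]$.
\qed
\end{pf}

We now fix some constants. Put $\kappa:=\sin\pi\eta$, and choose $0<\mu_0\le\mu_1$ with $\mu_0\le m(R)\le\mu_1$ for all $R\in\R$. Call a stable object {\it small} if its mass is at most $\mu_1+\mu_1/\kappa$, and {\it large} otherwise. By Lemma~\ref{bounded}, there is a common bound $c_1$ for $c$ on small objects and on $\R$.

Small objects have finitely many central charges. So there is $\nu>0$ such that, for $K$ small and $R\in\R$, the distance from $Z(K)$ to the line $\RR Z(R)$ is zero or at least $\nu$. Put
\[
\nu':=\tfrac12\min\{\nu,\kappa\mu_0\},\qquad C:=\max\{C_0,\ c_1/\nu'\}.
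\]

We prove $c(E)\le Cm(E)$ for stable $E$ by induction on the mass, which takes finitely many values below any bound. We may assume $c(E)>C_0m(E)$. Take the morphism given by Lemma~\ref{acute}, and let $K_j$ be the stable factors of its cone. Write $z:=Z(E)$ and $w:=Z(R)$. The cosine of the angle between $z$ and $w$ is at least $\kappa$. By Lemma~\ref{cone},
\[
\pm Z(K_j)=a_jz-b_jw,\qquad a_j,b_j>0,\qquad\sum_ja_j=\sum_jb_j=1.
\]

If $K_j$ is small, then $a_j|z|\ge\nu$, since $Z(K_j)\notin\RR w$. If $K_j$ is large, then $a_j|z|\ge\mu_1/\kappa$. Expanding $|a_jz-b_jw|^2$, we get in this case
\[
m(K_j)\le a_j|z|-b_j\kappa|w|+\frac{b_j^2|w|^2}{2a_j|z|}\le a_j|z|-\frac{b_j\kappa\mu_0}{2}.
\]
Let $k$ be the number of small factors. Summing, we obtain
\[
m(E)-\sum_{K_j\text{ large}}m(K_j)\ge k\nu+\frac{\kappa\mu_0}{2}\sum_{K_j\text{ large}}b_j\ge\nu'(k+1),
\]
where we used $\sum_jb_j=1$ in the case $k=0$. In particular, the induction hypothesis applies to the large factors. Therefore
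\[
c(E)\le c(R)+\sum_jc(K_j)\le c_1(k+1)+C\sum_{K_j\text{ large}}m(K_j)\le Cm(E).
\]

For an arbitrary object, sum this inequality over its stable factors. This proves Proposition~\ref{mass}.\qed

\end{document}
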